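\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\reg}{\mathrm{reg}}

\title{The Convex Hull of a Variety via Bertini's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive the Ranestad--Sturmfels formula for the algebraic boundary of the convex hull of a compact real variety from Bertini's theorem and a dimension count. The proof needs neither biduality nor a finiteness hypothesis, and it extends to varieties with arbitrary singularities.
\end{abstract}

\maketitle

\section{The Boundary Formula}

A basic problem in convex algebraic geometry is to pass from the equations of a compact real variety to the equation of the boundary of its convex hull. Ranestad and Sturmfels treated space curves in \cite{RS2}, and in \cite{RS} they gave a formula valid in all dimensions. Meroni, Ranestad and Sinn \cite{MRS} worked it out for surfaces in $4$-space. The purpose of this note is to give a short proof of that formula.

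Let $X\subset\R^n$ be a compact real algebraic variety whose affine span is $\R^n$, and let $\bar X\subset\C\PP^n$ be its Zariski closure. Varieties may be reducible. We call $X$ \emph{smooth} if it is contained in the regular locus $\bar X_\reg$, so non-real singularities are allowed. The \emph{algebraic boundary} $\partial_aP$ of the convex body $P=\mathrm{conv}(X)$ is the Zariski closure of $\partial P$ in $\C\PP^n$.

A hyperplane is \emph{tangent} to a projective variety $W$ at a regular point if it contains the embedded tangent space at that point. The Zariski closure of the set of all such hyperplanes is the \emph{dual variety} $W^*$. It is the union of the duals of the irreducible components of $W$, and it has dimension at most $n-1$. Points of $\C\PP^n$ are hyperplanes in $(\C\PP^n)^\vee$, so for $W\subseteq(\C\PP^n)^\vee$ we have $W^*\subset\C\PP^n$.

The \emph{contact span} of a hyperplane $H\subset\C\PP^n$ is the linear space
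\[
L(H)\;=\;\mathrm{span}\,\{\,p\in\bar X_\reg \,:\, H \text{ is tangent to } \bar X \text{ at } p\,\}\;\subseteq\;H .
\]
Following \cite{RS}, we write $X^{[k]}\subseteq(\C\PP^n)^\vee$ for the Zariski closure of the set of hyperplanes having $k$ linearly independent regular points of tangency. These are the $H$ with $\dim L(H)\geq k-1$. The \emph{$k$-th secant variety} is the Zariski closure of the union of the linear spaces spanned by $k$ points of $\bar X$. We denote by $r(X)$ the least $k$ for which its dimension is at least $n-1$.

\begin{theorem}\label{thm:main}
If $X$ is a smooth compact real algebraic variety with affine span $\R^n$, then its convex hull $P$ satisfies
\begin{equation}\label{formula}
\partial_aP\;\subseteq\;\bigcup_{k=r(X)}^{n}(X^{[k]})^* .
\end{equation}
Moreover, each irreducible component of $\partial_aP$ is a component of one of these $(X^{[k]})^*$.
\end{theorem}

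This is \cite[Theorem 1.1]{RS}, without the hypothesis made there that only finitely many hyperplanes have infinitely many points of tangency. The original proof fixes a component $Y$ of $\partial_aP$ and shows that $Y$ is ruled by the spans of faces of $P$. A local parametrization shows that the tangent hyperplane is constant along each ruling, whence $Y^*\subseteq X^{[k]}$ and $\dim Y^*=n-k$ for some $k$. A study of the branches of $\bar X^*$ gives $\dim X^{[k]}\leq n-k$, and the Biduality Theorem finishes the argument.

The finiteness hypothesis was removed by Abuaf \cite[Theorem 3.3.1]{Abu}. He deduces the bound on $\dim X^{[k]}$ from reflexivity and the generic validity of Whitney's condition (a), and he retains the rest of the original proof. Sinn \cite[Section 3]{Sin} characterized the components of the algebraic boundary of any semialgebraic convex body, using convex and projective duality and the dimensions of normal cones. Plaumann, Sinn and Wesner \cite{PSW} developed this into a theory of families of faces.

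Our proof never examines a component of $\partial_aP$, its tangent spaces, or its dual. Convexity shows that contact spans cover $\partial P$. Bertini's theorem shows that the contact span of a general $H\in X^{[k]}$ lies in $(X^{[k]})^*$, by the very definition of the dual variety. The remaining contact spans fill a set of codimension at least two, which can be ignored.

The form of Bertini's theorem that we need, Lemma~\ref{lem:bertini}, is not new. It is a version of the infinitesimal Bertini theorem found in Chiantini and Ciliberto \cite{CC}, and it is the inclusion through which Abuaf obtains his bound \cite[proof of Theorem 2.1.4]{Abu}. We prove it by the standard transversality argument. Adding the dimension of a face to that of its family is also a familiar step; see \cite{RS,Sin}. What is new here is the observation that the lemma yields the inclusion (\ref{formula}) itself, and not only a dimension bound. This makes the rest of the earlier proofs unnecessary.

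Section 2 illustrates the dimension count in two examples. Section 3 proves Theorem~\ref{thm:main} and extends it to varieties with non-isolated singularities, a case left open in \cite[Section 3]{RS}. Section 4 contains a singular example and a refinement of the formula.

\section{Two Examples}

\subsection{Space curves}
Let $X$ be a smooth irreducible compact curve spanning $\R^3$, so that $r(X)=2$. A tangent plane has a point, a line or a plane as its contact span. The points lie on $\bar X$. The lines come from a family of planes of dimension at most one, and the proof below shows that all but finitely many of them lie on $(X^{[2]})^*$. The planes are finite in number, and their union is $(X^{[3]})^*$. A curve and finitely many lines are nowhere dense in the surface $\partial P$. Hence $\partial P$ is covered by the edge surface and the tritangent planes, as in \cite{RS2}.

\subsection{A torus in 4-space}
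Let $X=\{x_1^2+x_2^2=x_3^2+x_4^2=1\}\subset\R^4$. Its convex hull is a product of two disks. For real $a,b$ with $a^2+b^2=1$, the hyperplane $ax_1+bx_2=1$ is tangent to $X$ along the circle $x_1=a,\ x_2=b$. So the finiteness hypothesis of \cite{RS} fails. Each circle spans a plane, and hence these hyperplanes lie on a conic in $X^{[3]}$. The dual of this conic is the quadric $x_1^2+x_2^2=1$ swept out by the planes. The other component $x_3^2+x_4^2=1$ of $\partial_aP$ arises symmetrically.

\section{Proof of the Boundary Formula}

We use two textbook facts about complex quasi-projective varieties.
\begin{itemize}
\item[(a)] \emph{Generic smoothness} \cite[Corollary III.10.7]{Har}. Let $f:M\to N$ be a morphism of smooth varieties, with $N$ irreducible. There is a dense Zariski open set $U\subseteq N$ such that $df$ is surjective at every point of the possibly empty set $f^{-1}(U)$.
\item[(b)] \emph{Dimension of images and fibers} \cite[Exercises II.3.19 and II.3.22]{Har}. The image of a constructible set under a morphism is constructible, and its dimension is no larger. A constructible set that maps to a variety of dimension at most $d$, with fibers of dimension at most $e$, has dimension at most $d+e$.
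\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin by showing that contact spans cover $\partial P$. Given $q\in\partial P$, let $H$ be a supporting hyperplane at $q$, and write $q$ as a convex combination of points $p_i\in X$ with positive weights. Then all $p_i$ lie in $H$. An affine function defining $H$ has an extremum on the manifold $X$ at each $p_i$, so it vanishes on the real tangent space there. That space spans the tangent space of $\bar X$ at the regular point $p_i$. Thus $H$ is tangent to $\bar X$ at each $p_i$, and $q\in L(H)$. Writing $S_k$ for the union of all contact spans of dimension exactly $k-1$, we obtain
\begin{equation}\label{cover}
\partial P\;\subseteq\;S_1\cup S_2\cup\cdots\cup S_n .
\end{equation}
The following lemma locates the contact span of a general member of any family.

\begin{lemma}[Bertini]\label{lem:bertini}
Every irreducible variety $W\subseteq(\C\PP^n)^\vee$ has a dense Zariski open subset $U_W\subseteq W_\reg$ such that
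\[
L(H)\subseteq W^*\quad\text{and}\quad \dim W+\dim L(H)\leq n-1\qquad\text{for all } H\in U_W .
\]
\end{lemma}

\begin{proof}
For $H\in W_\reg$, let $N(H)\subseteq W^*$ consist of the points of $\C\PP^n$ which, viewed as hyperplanes in the dual space, are tangent to $W$ at $H$. This is a linear space of dimension $n-1-\dim W$. So it suffices to show that, for general $H$, all regular points of tangency lie in $N(H)$. Consider the quasi-projective variety
\[
M\;=\;\{\,(p,H)\in\bar X_\reg\times W_\reg \,:\, p\in H,\ \ p\notin N(H)\,\}.
\]
Near a point of $M$, represent $p$ and $H$ by vectors $x,u\in\C^{n+1}$, each with one coordinate fixed to be $1$. Then $M$ is locally defined in $\bar X_\reg\times W_\reg$ by the equation $u\cdot x=0$, whose linearization is
\begin{equation}\label{lin}
u\cdot\dot x+\dot u\cdot x\;=\;0,\qquad \dot x\in T_p\bar X,\quad \dot u\in T_HW .
\end{equation}
The condition $p\notin N(H)$ says that the linear form $\dot u\mapsto\dot u\cdot x$ is nonzero on $T_HW$. Hence $M$ is smooth, with tangent space (\ref{lin}). Let $U_W$ be the open set provided by (a) for the projection $M\to W_\reg$.

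Suppose that $H\in U_W$ is tangent to $\bar X$ at a regular point $p\notin N(H)$. Then $(p,H)\in M$, and the term $u\cdot\dot x$ in (\ref{lin}) vanishes identically. The differential of the projection at $(p,H)$ therefore has its image in the proper subspace $\{\dot u\cdot x=0\}$ of $T_HW$. This contradicts the choice of $U_W$.
\end{proof}

Fix $k\in\{1,\ldots,n\}$ and apply the lemma to each irreducible component $W$ of $X^{[k]}$. Hyperplanes with $\dim L(H)\geq k-1$ are dense in $X^{[k]}$, so one of them lies in $U_W$. This gives $\dim W\leq n-k$. Consequently the variety $E=\bigcup_W(W\setminus U_W)$ has dimension at most $n-k-1$.

Now let $H$ be any hyperplane with $\dim L(H)=k-1$. Then $H\in X^{[k]}$, and the lemma gives $L(H)\subseteq(X^{[k]})^*$ unless $H\in E$. Hence $S_k\setminus(X^{[k]})^*$ lies in the projection to $\C\PP^n$ of
\[
I\;=\;\{\,(q,H)\,:\,H\in E,\ \ \dim L(H)=k-1,\ \ q\in L(H)\,\}.
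\]
The set $I$ is constructible by (b): its last two conditions say that $q$ is in the span of $k$ independent regular points of tangency of $H$, and that $H$ does not have $k+1$ such points. Its fibers over $E$ are empty or $(k-1)$-planes, so
\[
\dim I\;\leq\;(n-k-1)+(k-1)\;=\;n-2 .
\]
Thus $S_k\setminus(X^{[k]})^*$ is contained in a variety of dimension at most $n-2$. For $k<r(X)$ the same is true of all of $S_k$, because $S_k$ lies in the $k$-th secant variety. Let $V$ be the right hand side of (\ref{formula}). From (\ref{cover}) we get $\partial P\subseteq V\cup B$, where $B$ is a variety with $\dim B\leq n-2$.

Finally, $\partial P\setminus B$ is dense in $\partial P$ for any variety $B$ of dimension at most $n-2$. Indeed, fix an interior point $o$ of $P$. The rays from $o$ through a nonempty relatively open subset of $\partial P$ fill a set with interior in $\R^n$, whereas the cone over $B$ with vertex $o$ has dimension at most $n-1$. As $V$ is closed, we conclude that $\partial P\subseteq V$, and (\ref{formula}) follows. The same density statement shows that $\partial_aP$ has no component of dimension at most $n-2$, since the other components would already contain $\partial P$. Every $(X^{[k]})^*$ has dimension at most $n-1$, so a component of $\partial_aP$ is a component of any $(X^{[k]})^*$ that contains it.
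\end{proof}

\medskip
The proof adapts to singular $X$ once tangency at a singular point is given a meaning. Choose smooth locally closed subvarieties $Z_1,\ldots,Z_m$ of $\bar X$, defined over $\R$, whose union contains $X$. For instance, take the regular locus of $\bar X$, the regular locus of its singular locus, and so on. No Whitney conditions are required. Say that $H$ is \emph{tangent at $p$} if, for some $i$, we have $p\in Z_i$ and $H$ contains the embedded tangent space of $Z_i$ at $p$. Let $L(H)$ be the span of all such points $p$, and let $X^{[k]}$ again be the Zariski closure of $\{H:\dim L(H)\geq k-1\}$.

\begin{theorem}\label{thm:sing}
With this definition of $X^{[k]}$, both conclusions of Theorem \ref{thm:main} hold for every compact real algebraic variety $X$ with affine span $\R^n$.
\end{theorem}

\begin{proof}
Each point $p\in X$ lies in some $Z_i$. Near $p$, the real points of $Z_i$ form a manifold contained in $\bar X\cap\R^n=X$, and its tangent space spans that of $Z_i$. So a supporting hyperplane through $p$ is tangent at $p$, and (\ref{cover}) holds. The proof of Lemma~\ref{lem:bertini} applies with any $Z_i$ in place of $\bar X_\reg$, and we let $U_W$ be the intersection of the $m$ resulting open sets. The remainder of the proof of Theorem \ref{thm:main} is unchanged.
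\end{proof}

If $X$ has finitely many singular points, we may take these points and $\bar X_\reg$ as the $Z_i$. This recovers \cite[Theorem 3.2]{RS}, again without its finiteness hypothesis.

\section{A Singular Example and a Refinement}

\subsection{Astroid times circle}
The astroid $A=\{(x_1^2+x_2^2-1)^3+27x_1^2x_2^2=0\}\subset\R^2$ has cusps at $(\pm1,0)$ and $(0,\pm1)$, and its convex hull is the square with these vertices. The surface $X=A\times\{x_3^2+x_4^2=1\}\subset\R^4$ is singular along four circles, so it is not covered by the theorems in \cite{RS}. Here $P$ is the product of a square and a disk. Its algebraic boundary consists of the quadric $x_3^2+x_4^2=1$ and the four hyperplanes $\pm x_1\pm x_2=1$.

Let the $Z_i$ come from the iterated singular loci. Each of the four hyperplanes contains two of the singular circles and is spanned by them, so it is a point of $X^{[4]}$. For real $a,b$ with $a^2+b^2=1$, the hyperplane $ax_3+bx_4=1$ is tangent along $A\times\{(a,b)\}$, which spans a plane. These hyperplanes lie on a conic in $X^{[3]}$, and its dual is the quadric. Thus all five components appear as Theorem~\ref{thm:sing} predicts.

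\subsection{Which components to dualize}
We saw that every component $W$ of $X^{[k]}$ has dimension at most $n-k$. If $\dim W<n-k$, then all of $W$ can be added to the exceptional set $E$ without affecting the bound $\dim I\leq n-2$. Hence Theorems \ref{thm:main} and \ref{thm:sing} remain true when $X^{[k]}$ is replaced by the union of its components of dimension exactly $n-k$. For smooth $X$ this is implicit in \cite{RS}. In a computation of $\partial_aP$, all smaller components can therefore be discarded before dualizing.

\end{document}
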